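\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=3.5cm,top=3.5cm,right=3.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Pic}{Pic}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Main}{Theorem A}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the Baker--Wang conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each vertex $q$ of a ribbon graph determines two actions of the Picard group on
spanning trees, the Bernardi action $\beta_q$ and the rotor-routing action
$\rho_q$. Ding, and independently Shokrieh and Wright, proved the conjecture of
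Baker and Wang that $\rho_q\neq\beta_q$ for some $q$ whenever the ribbon graph is
simple and nonplanar. We give a short proof of this theorem and of its extension
to multigraphs by Shokrieh and Wright. Both follow from one formula, which
compares the actions on two trees that differ by a single edge.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

By the matrix-tree theorem, a connected graph $G$ has as many spanning trees as
its Picard group $\Pic^0(G)$ has elements. Once a ribbon structure and a base
vertex $q$ are chosen, this equality is realized by two simply transitive
actions of the group on the trees: the rotor-routing action $\rho_q$ of Holroyd
et al.\ \cite{HLMPPW}, and the action $\beta_q$ that Baker and Wang \cite{BW}
built from a bijection of Bernardi \cite{Ber}. Each is independent of $q$
exactly when the ribbon graph is planar \cite{CCG,BW}, and in that case they are
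equal \cite[Theorem~7.1]{BW}.

Baker and Wang conjectured that, among simple ribbon graphs, only the planar ones
have $\rho_q=\beta_q$ for all $q$ \cite[Conjecture~7.2]{BW}. This is part (1) of
the following theorem, whose terms are defined in Section~\ref{sec:background}.

\begin{Main}
Let $G$ be a connected loopless ribbon graph. Some vertex $q$ satisfies
$\rho_q\neq\beta_q$ in each of the following cases:
\begin{enumerate}
\item $G$ is nonplanar as a ribbon graph and has no multiple edges;
\item $G$ has a proper witness pair;
\item the underlying graph of $G$ is nonplanar.
\end{enumerate}
\end{Main}

All three parts are due to Shokrieh and Wright \cite{SW}, and part (1) was proved
independently by Ding \cite{Ding}. Our purpose is to give a simpler proof. In
Proposition~\ref{prop:exchange} we fix two trees that differ by one edge and
compute, for each action, the class that carries the first tree to the second. A
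maximum principle shows in Corollary~\ref{cor:local} what equality of these
classes means for the ribbon structure. Part (2) is then
Theorem~\ref{thm:proper}, and parts (1) and (3) are Corollaries~\ref{cor:bw}
and~\ref{cor:abstract}. In (1) we need only that all edge multiplicities are odd.
The only facts about the two actions that we quote are that they are well
defined and simply transitive.

Both earlier proofs fix a divisor $(z)-(q)$ and study the tree that
rotor-routing produces from it. To keep the chip under control, they first adjust
a nonplanar subgraph by rerouting or by an extremal choice, and they then make a
separate computation for each of two kinds of subgraph. For the second kind,
\cite{SW} uses the periodicity of rotor-routing on unicycles, while \cite{Ding}
splits the Picard group over a wedge sum and uses a second base vertex. Because we
prescribe both trees, we never have to follow the chip. One computation serves
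for both kinds of subgraph, and any witness pair can be used as it is given.

Several ingredients come from earlier work. Bernardi tours are compared across a
single exchange in \cite[Section~7]{BW}, \cite[Lemma~6.1]{SW} and
\cite[Section~4]{Ding}. The last of these is the closest to our argument: the
rearrangement of pieces of the tour appears there, and the two terms of our
formula have counterparts in Ding's two cases. Our count of rotor moves is an
instance of T\'othm\'er\'esz's description of $\rho_q$ by linear equivalence
\cite{Tot}. Lemma~\ref{lem:max} is a variant of the usual maximum principle, and
does the job that \cite[Lemma~5.3]{BW} does in \cite{Ding}.

\section{Background and terminology}\label{sec:background}

Throughout, $G$ is finite, connected and loopless, and may have multiple edges. A
\emph{dart} $d$ is an oriented edge, and $\bar d$ is its reverse. The darts
\emph{at} a vertex $v$ are those with tail $v$. A \emph{ribbon structure} orders
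the darts at each vertex cyclically; we write $d^+$ for the dart that follows $d$.
It determines an embedding of $G$ in a closed oriented surface, and the ribbon
graph is \emph{planar} if this surface is a sphere.

Let $C$ be an oriented cycle, possibly of length two, and let $v$ be a vertex of
$C$. In the cyclic order at $v$, the darts after the outgoing edge of $C$ and
before the incoming edge are on the \emph{left} of $C$. Those after the incoming
edge and before the outgoing edge are on the \emph{right}.

\begin{Definition}[\cite{CCG,SW}]
A \emph{witness pair} $(C,P)$ consists of an oriented cycle $C$ and a path $P$
that leaves $C$ on the left, returns to $C$ on the right, and avoids $C$ in
between. The pair is \emph{proper} if the two ends of $P$ are different vertices.
\end{Definition}

Erasing closed detours, we take the interior vertices of $P$ to be distinct. A
ribbon graph is nonplanar exactly when it has a witness pair
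\cite[Section~3]{CCG}.

\section{Divisors and a maximum principle}\label{sec:divisors}

A \emph{divisor} is a formal sum $D=\sum_v D(v)\,(v)$ of vertices with integer
coefficients, and its \emph{degree} is $\sum_v D(v)$. It is \emph{principal} if it
equals $\Delta f$ for some $f\colon V(G)\to\mathbb Z$, where
\[
(\Delta f)(v)=\sum_{\text{edges }vw}\bigl(f(v)-f(w)\bigr).
\]
We write $D\sim D'$ if $D-D'$ is principal. The classes of degree $k$ form the set
$\Pic^k(G)$, and $\Pic^0(G)$ is a finite group.

For a dart $d$ from $u$ to $v$, put $\partial d=(v)-(u)$. For a collection $F$ of
darts, put $\partial F=\sum_{d\in F}\partial d$. For every vertex $v$ we have
\begin{equation}\label{eq:turn}
\partial\{\text{darts at }v\}=-\Delta\mathbf 1_v\sim 0 .
\end{equation}

\begin{Lemma}\label{lem:max}
Let $z$ be a vertex, let $L$ be a component of $G-z$, and let $m(v)$ be the number
of edges between $z$ and $v$. Suppose that $D$ is principal and that
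$0\le D(v)\le 2m(v)$ for all $v\in L$. Then there is an integer $c$ such that
$D(v)=c\,m(v)$ for all $v\in L$.
\end{Lemma}

\begin{proof}
Write $D=\Delta f$ with $f(z)=0$. For $v\in L$,
\[
D(v)=m(v)f(v)+\sum_{\text{edges }vw\text{ of }L}\bigl(f(v)-f(w)\bigr),
\]
so it suffices to show that $f$ is constant on $L$. Suppose not. As $L$ is
connected, $f|_L$ attains its minimum at a vertex $u$ with a higher neighbor in
$L$, and its maximum at a vertex $v$ with a lower neighbor in $L$. Then
\[
m(u)f(u)>D(u)\ge 0\qquad\text{and}\qquad m(v)f(v)<D(v)\le 2m(v).
\]
Hence $0<f(u)<f(v)<2$, which is impossible for integers.
\end{proof}

\section{The two torsors}\label{sec:torsors}

\subsection{Bernardi Torsor}

Let $S$ be any tree in $G$, not necessarily spanning, and consider all darts of
$G$ at vertices of $S$. The \emph{successor} of such a dart $d$ is $(\bar d)^+$ if
its edge is in $S$, and $d^+$ otherwise. This rule arranges the darts in a single
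cycle, the \emph{tour} of $S$. Indeed, the tour of a one-vertex tree is the cyclic
order at that vertex. Joining two disjoint trees by an edge with darts $d,\bar d$
only exchanges the successors of $d$ and $\bar d$, so it splices their tours:
\begin{equation}\label{eq:splice}
(d,U)\ \text{ and }\ (\bar d,W)\qquad\text{become}\qquad(d,W,\bar d,U).
\end{equation}
Here and below, capital letters in a tour stand for possibly empty strings of
darts. Attaching the components of $S-v$ to a vertex $v$ of $S$ one at a time, we
obtain the following description.
\begin{itemize}
\item[$(*)$] The tour of $S$ lists the darts at $v$ in their cyclic order. Directly
after each one whose edge is in $S$, it inserts all darts at vertices of the
component of $S-v$ to which that dart leads.
\end{itemize}

Now let $T$ be a spanning tree and $e$ a dart at $q$, and read the tour of $T$
starting with $e$. For each edge outside $T$, place a chip on the tail of
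whichever of its two darts comes first. The chips form a divisor
$\beta_{(q,e)}(T)$ of degree $g=|E(G)|-|V(G)|+1$. By
\cite[Sections~2--3 and Theorem~4.1]{BW}, the map $T\mapsto[\beta_{(q,e)}(T)]$ is
a bijection onto $\Pic^g(G)$, and the simply transitive action defined by
\[
\beta_q([D],T)=T'\quad\Longleftrightarrow\quad
D\sim\beta_{(q,e)}(T')-\beta_{(q,e)}(T)
\]
does not depend on $e$.

\subsection{Rotor-Routing Torsor}

Orienting a spanning tree $T$ toward $q$ selects one dart, the \emph{rotor}, at
each vertex other than $q$. A chip at such a vertex moves by first replacing the
rotor $d$ there by $d^+$ and then crossing $d^+$. A chip started at $v$ eventually
reaches $q$, where it stops, and the rotors then form a spanning tree oriented
toward $q$. This tree is $\rho_q([(v)-(q)],T)$. The rule extends to a simply
transitive action $\rho_q$ of $\Pic^0(G)$ \cite[Section~3]{HLMPPW}.

\subsection{Comparison Across an Edge Exchange}

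Fix a vertex $z$ and a component $K$ of $G-z$. A \emph{$K$-dart} is a dart from
$z$ to a vertex of $K$. Suppose that $a\neq b$ are $K$-darts and that $b$ is the
first $K$-dart after $a$ in the cyclic order at $z$. Let $I$ be the set of darts
at $z$ that come after $a$ and before $b$. We call $I$ a \emph{gap} of $K$.

Let $S$ be any spanning tree of $K$. The graph $G-K$ is connected, because every
component of $G-z$ is joined to $z$; let $S'$ be any spanning tree of it. Write
the tours of $S$ and $S'$ as
\[
(\bar b,A,\bar a,B)\qquad\text{and}\qquad(a,X,b,Y),
\]
and let $J$ be the set of $K$-darts whose reverses lie in $A$. Finally, let $q$ be
the head of $b$, and let $T$ and $T'$ be the spanning trees of $G$ obtained by
joining $S$ to $S'$ with the edge of $a$ and the edge of $b$, respectively.

\begin{Proposition}\label{prop:exchange}
With this notation,
\[
\rho_q\bigl([-\partial b-\partial I],\,T\bigr)=T'
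=\beta_q\bigl([-\partial b+\partial I-\partial J],\,T\bigr).
\]
In particular, if $\rho_q=\beta_q$, then $2\,\partial I-\partial J$ is principal.
\end{Proposition}

\begin{proof}
We begin with $\rho_q$. Since $\Pic^0(G)$ is finite, the class that carries $T$ to
$T'$ contains a divisor of the form $D=\sum_{i=1}^n\bigl((v_i)-(q)\bigr)$. Route
chips from $v_1,\dots,v_n$ to $q$ in turn, and add up $\partial d$ over all darts
$d$ crossed, with multiplicity. Grouped by chips, the sum telescopes to $-D$. Now
group it by the tail of $d$. The rotors of $T$ and $T'$ agree except at $z$, where
they are $a$ and $b$. So every rotor makes a whole number of turns, except that
the one at $z$ also passes through $I$ and on to $b$. By \eqref{eq:turn}, we get
$-D\sim\partial I+\partial b$.

We turn to $\beta_q$, using the initial dart $\bar b$. By $(*)$ applied to $S'$ at
$z$, the string $X$ consists of $I$ and all darts at vertices of those components
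of $S'-z$ that are attached to $z$ in $S'$ by a dart of $I$. Thus no dart of $X$
has its head in $K$, and $\partial X\sim\partial I$ by \eqref{eq:turn}. Moreover,
each edge of $S'$ has both darts in $X$ or both in $Y$, while each edge of $S$ has
both darts in $A\cup B$.

By \eqref{eq:splice}, the tours of $T$ and $T'$ are
\[
(\bar b,A,\bar a,X,b,Y,a,B)\qquad\text{and}\qquad(\bar b,Y,a,X,b,A,\bar a,B).
\]
In the first tour the edge of $b$ places a chip at $q$, and in the second the edge
of $a$ places a chip at $z$. These two edges contribute $(z)-(q)=-\partial b$ to
$\beta_{(q,\bar b)}(T')-\beta_{(q,\bar b)}(T)$. For any other edge, the order of
its darts changes exactly when they lie in two different strings among $A,X,Y$.
Such an edge is in neither $S$ nor $S'$, so it contributes $\partial d$, where $d$
is its earlier dart in the tour of $T$. There are three pairs of strings.
\begin{itemize}
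\item No edge has darts in $A$ and $X$, since no dart of $X$ leads to $K$.
\item The edges with darts in $A$ and $Y$ are those of $J$. They contribute
$-\partial J$.
\item The edges with darts in $X$ and $Y$ contribute $\partial X$. Indeed, every
other dart of $X$ has its reverse in $X$, and the two cancel in $\partial X$.
\end{itemize}
The total is $-\partial b-\partial J+\partial X\sim
-\partial b+\partial I-\partial J$. The last assertion follows because the actions
are free.
\end{proof}

\begin{Corollary}\label{cor:local}
Suppose that $\rho_q=\beta_q$ for all $q$. Let $z$ be a vertex and let $K$ be a
component of $G-z$.
\begin{enumerate}
\item[(a)] If the $K$-darts have cyclic order $d_1,\dots,d_k$ at $z$, then the tour
of any spanning tree $S$ of $K$ meets their reverses in the opposite cyclic order
$\bar d_k,\dots,\bar d_1$.
\item[(b)] Let $L$ be another component of $G-z$. If a gap of $K$ contains some but
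not all of the $L$-darts, then for each $v\in L$ it contains exactly half of the
darts from $z$ to $v$.
\end{enumerate}
\end{Corollary}

\begin{proof}
There is nothing to prove if there is only one $K$-dart. Otherwise take any $a,b$
as above, so that $2\,\partial I-\partial J$ is principal.

(a) The coefficient of $\partial J-2\,\partial I$ at $v\in K$ counts the darts of
$J$ with head $v$. By Lemma~\ref{lem:max}, it equals $c\,m(v)$ for a fixed integer
$c$. Since $b\notin J$, evaluating at the head of $b$ gives $0\le c<1$, so $J$ is
empty. Thus $\bar a$ is the first reversed $K$-dart after $\bar b$ in the tour of
$S$. As this holds for all consecutive $a,b$, the claim follows.

(b) The coefficient of $2\,\partial I-\partial J$ at $v\in L$ is twice the number
of darts of $I$ with head $v$. By Lemma~\ref{lem:max}, it equals $c\,m(v)$ for a
fixed integer $c$. If $I$ contains some but not all of the $L$-darts, then summing
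over $v\in L$ gives $0<c<2$, so $c=1$.
\end{proof}

\section{Graphs with proper witnesses}\label{sec:proper}

Part (a) of Corollary~\ref{cor:local} is enough to rule out a proper witness.

\begin{Theorem}\label{thm:proper}
If $G$ has a proper witness pair $(C,P)$, then $\rho_q\neq\beta_q$ for some $q$.
\end{Theorem}

\begin{proof}
Let $P$ run from $z$ to $x$. Let $P_1$ be the arc of $C$ directed from $z$ to $x$,
let $P_2=P$, and let $P_3$ be the other arc of $C$. Since $P$ leaves on the left
and returns on the right, these paths have the cyclic order $P_1,P_2,P_3$ at both
$z$ and $x$. Let $d_i$ be the dart of $P_i$ at $z$.

Extend the tree $(C\cup P)-z$ to a spanning tree $S$ of the component of $G-z$
that contains it. If $P_i$ is a single edge, then $\bar d_i$ is its dart at $x$.
Otherwise the dart of $P_i$ at $x$ runs along $S$, and leads to the component of
$S-x$ containing the tail of $\bar d_i$. By $(*)$ at $x$, the tour of $S$ meets
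$\bar d_1,\bar d_2,\bar d_3$ in this cyclic order. This is the order of
$d_1,d_2,d_3$ at $z$, so the conclusion of Corollary~\ref{cor:local}(a) fails.
\end{proof}

\section{Graphs without proper witnesses}\label{sec:improper}

It remains to consider a witness whose two ends coincide.

\begin{Theorem}\label{thm:improper}
Suppose that $\rho_q=\beta_q$ for all $q$, and let $(C,P)$ be a witness pair in
which $P$ begins and ends at $z$. Then $C-z$ and $P-z$ lie in different components
$K$ and $L$ of $G-z$, and each vertex of $L$ is joined to $z$ by an even number of
edges.
\end{Theorem}

\begin{proof}
The darts $e,e'$ of $C$ at $z$ alternate with the darts $d,d'$ of $P$ at $z$.
Suppose that the disjoint paths $C-z$ and $P-z$ lie in one component of $G-z$, and
extend their union to a spanning tree $S$ of that component. Some edge of $S$
separates the two paths. By \eqref{eq:splice} for this edge, the tour of $S$ splits
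into two arcs, one containing $\bar e,\bar e'$ and the other containing
$\bar d,\bar d'$. But Corollary~\ref{cor:local}(a) says that these pairs alternate.
Hence $K\neq L$.

The $K$-darts $e,e'$ separate the $L$-darts $d,d'$, so the gap of $K$ that contains
$d$ does not contain $d'$. Now apply Corollary~\ref{cor:local}(b).
\end{proof}

The two remaining parts of Theorem~A follow.

\begin{Corollary}[Baker--Wang Conjecture]\label{cor:bw}
Let $G$ be a nonplanar ribbon graph that has no multiple edges or, more generally,
in which any two adjacent vertices are joined by an odd number of edges. Then
$\rho_q\neq\beta_q$ for some $q$.
\end{Corollary}

\begin{proof}
Suppose not, and take a witness pair $(C,P)$. By Theorem~\ref{thm:proper}, both
ends of $P$ are the same vertex $z$. By Theorem~\ref{thm:improper}, the second
vertex of $P$ is joined to $z$ by an even number of edges, contrary to the
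hypothesis.
\end{proof}

\begin{Corollary}\label{cor:abstract}
If the underlying graph of $G$ is nonplanar, then $\rho_q\neq\beta_q$ for some $q$.
\end{Corollary}

\begin{proof}
A graph whose blocks are all planar is planar, so $G$ has a nonplanar block $H$.
With the inherited ribbon structure, $H$ has a witness pair $(C,P)$, which is also
a witness pair in $G$. If it is proper, Theorem~\ref{thm:proper} applies.
Otherwise $P$ begins and ends at one vertex $z$. Then $C-z$ and $P-z$ both lie in
the connected graph $H-z$, so the conclusion of Theorem~\ref{thm:improper} fails.
\end{proof}

\section{Examples}\label{sec:examples}

We close by evaluating the divisor $2\,\partial I-\partial J$ on three small
ribbon graphs on the torus. Nothing above depends on this section.

\begin{Example}
Join $z$ to $q$ by three edges, with cyclic orders $(a,b,d)$ at $z$ and
$(\bar a,\bar b,\bar d)$ at $q$. Then $I=\varnothing$ and $J=\{d\}$, so
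$2\,\partial I-\partial J=(z)-(q)$. This divisor generates
$\Pic^0(G)\cong\mathbb Z/3\mathbb Z$, and so $\rho_q\neq\beta_q$.
\end{Example}

\begin{Example}
Let $G$ consist of two cycles of length $n$ that share only the vertex $z$, with
cyclic order $(a,d,b,d')$ at $z$, where $a,b$ belong to one cycle and $d,d'$ to the
other. Let $v$ be the head of $d$. Then $I=\{d\}$ and $J=\varnothing$, so
$2\,\partial I-\partial J=2(v)-2(z)$. The cases $n=3$ and $n=2$ are the pointed and
rounded bowties of \cite[Section~8]{SW}.

For $n=3$ this divisor is not principal, by Lemma~\ref{lem:max}, so the actions
based at the head of $b$ differ. For $n=2$ it equals $\Delta\mathbf 1_v$, and the
gap contains half of the darts from $z$ to $v$, as Corollary~\ref{cor:local}(b)
allows. Shokrieh and Wright show that the two actions then agree at every vertex,
so Corollary~\ref{cor:bw} does need a hypothesis on multiple edges.
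\end{Example}

\begin{thebibliography}{HLM$^+$08}

\bibitem[BW18]{BW}
M.~Baker and Y.~Wang,
\emph{The Bernardi process and torsor structures on spanning trees},
Int. Math. Res. Not. IMRN (2018), no.~16, 5120--5147. arXiv:1406.5084.

\bibitem[Ber08]{Ber}
O.~Bernardi,
\emph{Tutte polynomial, subgraphs, orientations and sandpile model: new
connections via embeddings},
Electron. J. Combin. \textbf{15} (2008), R109.

\bibitem[CCG15]{CCG}
M.~Chan, T.~Church, and J.~A. Grochow,
\emph{Rotor-routing and spanning trees on planar graphs},
Int. Math. Res. Not. IMRN (2015), no.~11, 3225--3244. arXiv:1308.2677.

\bibitem[Din21]{Ding}
C.~Ding,
\emph{The rotor-routing torsor and the Bernardi torsor disagree for every
non-planar ribbon graph},
Electron. J. Combin. \textbf{28} (2021), no.~4, P4.1. arXiv:2103.01137.

\bibitem[HLM$^+$08]{HLMPPW}
A.~E. Holroyd, L.~Levine, K.~M\'esz\'aros, Y.~Peres, J.~Propp, and D.~B. Wilson,
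\emph{Chip-firing and rotor-routing on directed graphs},
In and Out of Equilibrium~2, Birkh\"auser, Basel, 2008, 331--364.
arXiv:0801.3306.

\bibitem[SW21]{SW}
F.~Shokrieh and C.~Wright,
\emph{Torsor structures on spanning trees},
arXiv:2103.10370 (2021).

\bibitem[T\'ot18]{Tot}
L.~T\'othm\'er\'esz,
\emph{Algorithmic aspects of rotor-routing and the notion of linear equivalence},
Discrete Appl. Math. \textbf{236} (2018), 428--437. arXiv:1507.08235.

\end{thebibliography}

\end{document}
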